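# Collective narrowing of the tunneling peak in Mn₁₂-acetate and the local-field contribution to its photon linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how dipolar interactions affect the width of the zero-field tunneling peak in a crystal of molecular magnets. In the high-temperature master equation, the slowest relaxation rate lies between two explicit Lorentzians on every lattice. For a sharp resonance and many neighbors we obtain the relaxation exactly. A Gaussian field distribution with standard deviation $\sigma$ then produces a Lorentzian peak of full width $\sqrt2\,\sigma$, which is 0.60 times the width of the distribution. For Mn₁₂-acetate this is 291 G, compared with measured widths of 236–271 Oe. The bounds also limit the local fields that a narrow Lorentzian peak can conceal. Applied to the published fits, they allow at most 230 G rms, or less than 8% of the variance of the single photon line.

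&nbsp;

Mn₁₂-acetate is a crystal of magnetic clusters, each with spin $S=10$ and a strong easy axis. At a few kelvin nearly every moment points up or down this axis, and reverses by thermally assisted tunneling. The clusters interact mainly through their dipolar fields.

These fields should broaden both photon absorption and tunneling, but the two measurements give very different widths. Parks *et al.* [1] found a full width at half maximum (FWHM) of 5.5 GHz for the transition $m=\pm10\to\pm9$, equivalent to 0.20 T. Friedman *et al.* [2] measured the rate of the exponential tail that follows an initial faster relaxation. As a function of field, this rate is a Lorentzian only 236–271 Oe wide, and they left its shape and width unexplained. Parks *et al.* argued from this comparison that the photon line reflects variations in anisotropy rather than local fields. Such variations have since been confirmed [3–5].

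However, Parks *et al.* also calculated a dipolar field distribution 520 G wide, and inferred that collective relaxation [6] must narrow the tunneling peak. They did not determine the amount of narrowing, and without it the tunneling width sets no limit on the local fields. To our knowledge it has not been calculated since. Single-cluster theories give Lorentzian resonances [7,8], but do not say why the dipolar fields fail to broaden them. Fernández and Alonso [9] developed an approximate theory of collective relaxation at constant energy. In simulations, Garanin [10] found that a bias suppresses relaxation much more than the field distribution suggests, and left the dependence of the rate on bias open.

Apart from small transverse terms, a cluster has the Hamiltonian $-\alpha S_z^2-\beta S_z^4-g\mu_BS_zx$, where $x$ is its local field. We describe $N$ clusters by their orientations $s_i=\pm1$. In an applied field $H$,

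$$x_i=H+B_i,\qquad B_i=\sum_jb_{ij}s_j,\qquad \sum_jb_{ij}^2=\sigma^2, \tag{1}$$

with $b_{ij}=b_{ji}$ and $b_{ii}=0$. In a fixed field, one cluster relaxes at the rate

$$\lambda(x)=\lambda_0+\frac{A}{\Gamma^2+x^2}, \tag{2}$$

where $A,\Gamma>0$ and $\lambda_0\ge0$ is the nonresonant background. Like Ref. 1, we neglect dipolar ordering. Precisely, we work to lowest order in the ratio of the Zeeman and dipolar energies to $k_BT$. Spin $i$ then flips at the rate $\lambda(x_i)/2$, and averages $\langle\cdot\rangle$ weight all configurations equally. Let $\mathcal L$ be the generator of this master equation, $R(H)$ the smallest nonzero eigenvalue of $-\mathcal L$, and $M=\sum_is_i$. If the field is applied after zero-field cooling, the fraction of the relaxation remaining at time $t$ is

$$\Phi(t)=N^{-1}\langle M\,e^{t\mathcal L}M\rangle. \tag{3}$$

In this paper we prove two results. The first holds for all couplings of the form (1), including the full dipolar interaction, and for all $N$, $\Gamma$, and $H$:

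$$\lambda_0+\frac{A}{H^2+\Gamma^2+5\sigma^2}\;\le\;R(H)\;\le\;R_*(H)\equiv\lambda_0+\frac{A+\lambda_0\sigma^2/2}{H^2+\sigma^2/2}. \tag{4}$$

For the second, let each site have $d$ neighbors, with couplings $\pm\sigma/\sqrt d$ of arbitrary signs. Let any two sites share only $o(d)$ neighbors, as on a hypercubic lattice. If $d\to\infty$ and $\Gamma\to0$, at any relative rate, the distribution of $B_i$ becomes Gaussian and

$$\Phi(t)\;\longrightarrow\;\frac{H^2}{H^2+\sigma^2/2}\;e^{-R_*(H)t}\qquad\text{for every }t>0. \tag{5}$$

Thus a rapid first stage is followed, for $H\ne0$, by a single exponential. Its rate is a constant plus a Lorentzian of FWHM $\sqrt2\,\sigma$, although the field distribution has FWHM $2.35\sigma$. The proofs use only $A/(\Gamma^2+x^2)\le\lambda-\lambda_0\le A/x^2$. They therefore also cover a sum of zero-field Lorentzians from several pairs of levels.

The physical reason is that a resonant flip changes the magnetization but not the energy. Resonant flips bring the spins into equilibrium with one another, after which energy escapes slowly through off-resonant flips. Formulas like Eq. (5) are familiar from the spin-temperature theories of Casimir and du Pré, Van Vleck, and Redfield [11], where internal equilibrium is assumed. A plateau at constant energy also appears in Ref. 9. Here we derive the internal equilibrium from the master equation, with no closure approximation.

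We begin with the upper bound. Let $\partial_if$ be half the difference between the values of $f$ at $s_i=1$ and $s_i=-1$. Then

$$\mathcal D(f)\equiv-\langle f\mathcal Lf\rangle=\sum_i\langle\lambda(x_i)(\partial_if)^2\rangle, \tag{6}$$

and $R$ is the minimum of $\mathcal D(f)/\langle f^2\rangle$ over nonzero $f$ with $\langle f\rangle=0$. As a trial function we take $U=\sum_is_i(H+B_i/2)$, which is proportional to the energy and satisfies $\partial_iU=x_i$. With $W=H^2+\sigma^2/2$,

$$\langle U^2\rangle=NW,\qquad\langle MU\rangle=NH,\qquad \mathcal D(U)\le N[A+\lambda_0(H^2+\sigma^2)]=NWR_*. \tag{7}$$

Hence $R\le R_*$.

For the lower bound, expand $f$ in products of distinct spins, and let $f_n$ be the part of degree $n\ge1$. Since $\sum_i\langle(\partial_if_n)^2\rangle=n\langle f_n^2\rangle$, the background contributes at least $\lambda_0\langle f^2\rangle$ to $\mathcal D(f)$. Put $\theta_i=\partial_i\sum_nf_n/n$. Then $\langle f^2\rangle=\sum_i\langle\theta_i\partial_if\rangle$, and the Schwarz inequality gives

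$$\langle f^2\rangle^2\le\sum_i\Big\langle\frac{(\partial_if)^2}{\Gamma^2+x_i^2}\Big\rangle\;\sum_i\langle(\Gamma^2+x_i^2)\theta_i^2\rangle. \tag{8}$$

The parts of degree $n$ in the $\theta_i$ have total squared norm $w_n^2=\langle f_{n+1}^2\rangle/(n+1)$. Multiplication by $B_i$ changes the degree by one. The part that raises it from $n$ to $n+1$ has norm at most $\sigma\sqrt{n+1}$, by the Schwarz inequality applied to the $n+1$ terms in each resulting coefficient. The lowering part is its adjoint. Therefore

$$\sum_i\langle x_i^2\theta_i^2\rangle\le\sum_{n\ge0}\left(|H|w_n+\sigma\sqrt n\,w_{n-1}+\sigma\sqrt{n+1}\,w_{n+1}\right)^2. \tag{9}$$

The right side is the expectation of $(|H|+\sigma u)^2$ in a harmonic oscillator state with amplitudes $w_n$. Here $u=a+a^\dagger$ and $a^\dagger a=-\partial_u^2+u^2/4-1/2$. Set $P=H^2+5\sigma^2$ and $k=(1-4\sigma^2/P)^{1/2}$. The operator $P(a^\dagger a+1)-(|H|+\sigma u)^2$ is a displaced oscillator, with lowest eigenvalue

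$$\frac{P(1+k)}2-\frac{H^2}{k^2}=\frac{P(1-k)^2(1+2k)}{4k^2}\ge0 .$$

Thus Eq. (9) is at most $P\sum_n(n+1)w_n^2=P\langle f^2\rangle$. The last factor in Eq. (8) is then at most $(\Gamma^2+P)\langle f^2\rangle$, which completes the proof of Eq. (4).

To obtain Eq. (5), we use the variational form of the Laplace transform. For $p>0$,

$$\hat\Phi(p)=N^{-1}\max_F\left[2\langle MF\rangle-p\langle F^2\rangle-\mathcal D(F)\right]\;\ge\;\frac{H^2}{W(p+R_*)}. \tag{10}$$

The inequality follows by taking $F\propto U$, and holds on every lattice. We must show that it becomes an equality in the limit. We do this by identifying the limiting gradient of the maximizing $F$. We set $\sigma=1$ until the proof is finished.

For a rooted tree $\tau$, consider all its one-to-one placements on the lattice with the root at $i$. For each placement, multiply the couplings on the edges and the spins at all vertices except the root. Call the sum $X_\tau(i)$. A single vertex gives 1, and a single edge gives $B_i$. Such polynomials are known to have Gaussian and Hermite limits for random couplings [12], and we give the short argument needed here.

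Take independent centered Gaussian variables $\xi_\tau$, each with variance equal to the number of automorphisms of the rooted tree $\tau$. Denote their average by $\mathbb E$. If removing the root of $\tau$ leaves rooted trees $\tau_1,\dots,\tau_l$, define $X_\tau$ as the Wick product $:\!\xi_{\tau_1}\cdots\xi_{\tau_l}\!:$. The $X_\tau$ form an orthogonal basis for the polynomials in these variables, and $\mathbb EX_\tau^2=\mathbb E\xi_\tau^2$. The map $X_\tau\mapsto\xi_\tau$ therefore extends to a linear isometry $\phi\mapsto\xi(\phi)$ from square-integrable functions to Gaussian variables. The local field is represented by $x=H+\xi(1)$.

All joint moments of the $X_\tau(i)$ converge to those of the $X_\tau$, uniformly in $i$. To see this, expand a product containing $e$ edges in total. Each term has weight $\pm d^{-e/2}$, and its average vanishes unless every spin occurs an even number of times. A pattern with $V$ distinct sites other than $i$ has at most $d^V$ placements. Only $V=e/2$ survives, with every spin occurring twice.

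If the union of the trees contains a cycle, place its sites in an order in which each adjoins an earlier one. Some site then adjoins two earlier ones, so there are only $o(d^V)$ placements. If the union is a tree, there are $d^V[1+o(1)]$ placements, all with positive weight. In this case the branches at the root are matched in isomorphic pairs from different factors. Counting these matchings is exactly Wick's rule.

Now let $F$ be the maximizer in Eq. (10). It satisfies $p\langle F^2\rangle+\mathcal D(F)=N\hat\Phi(p)\le N/p$. For a polynomial $\phi$, let $\phi_i$ be obtained by replacing each $X_\tau$ in its expansion by $X_\tau(i)$. From any sequence of lattices we can select a subsequence on which $\langle F^2\rangle/N$ and $\mathcal D(F)/N$ converge, and on which

$$\ell(\phi)=\lim\frac1N\sum_i\langle\phi_i\,\partial_iF\rangle=\lim\frac1N\Big\langle F\sum_is_i\phi_i\Big\rangle \tag{11}$$

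exists for every $\phi$.

Put $r(x)=x^2/(A+\lambda_0x^2)$, so that $1/\lambda\le r+\Gamma^2/A$. The distribution of $x_i$ weighted by $\phi_i^2$ converges in moments to a polynomial times a Gaussian, which is determined by its moments. Hence $\langle r(x_i)\phi_i^2\rangle\to\mathbb E[r\phi^2]$, and the Schwarz inequality gives $\ell(\phi)^2\le\mathbb E[r\phi^2]\lim\mathcal D(F)/N$. By the Riesz theorem there is a function $G$ such that

$$\ell(\phi)=\mathbb E[G\phi],\qquad \mathbb E[G^2/r]\le\lim\mathcal D(F)/N. \tag{12}$$

In particular, $\mathbb E[G^2/x^2]$ is finite, and so is $\mathbb E|G|^{3/2}$.

The function $G$ also has a symmetry. Let $D_\psi$ be the directional derivative defined by $D_\psi\xi(\phi)=\mathbb E[\psi\phi]$, and write $\psi*\phi=\xi(\psi)\phi-D_\psi\phi$. Then $X_{\tau'}*X_\tau$ is the polynomial of the tree formed by joining the roots of $\tau$ and $\tau'$ with an edge, keeping the root of $\tau$. Interchanging $\tau$ and $\tau'$ only moves the root. This leaves the sum $\sum_is_i\phi_i$ in Eq. (11) unchanged, so

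$$\mathbb E[G\,(\psi*\phi)]=\mathbb E[G\,(\phi*\psi)] \tag{13}$$

for all polynomials. Equation (13) also holds with $x$ in place of $G$, both sides being $\mathbb E\psi\,\mathbb E\phi$. It extends to smooth, compactly supported $\psi(x)$, because polynomials are dense in the Gaussian Sobolev spaces.

We now show that these properties force $G=cx$ for a constant $c$. The idea is that the clusters within $\epsilon$ of resonance produce a fluctuating field of order $\sqrt\epsilon$, which is much larger than $\epsilon$. Equilibrium therefore spreads outward from the resonance. Define

$$\|h\|_\epsilon=\Big(\mathbb E\big[\,|h|^{3/2}\;\big|\;|x|<\epsilon\,\big]\Big)^{2/3},\qquad \delta(\epsilon)=\min_c\|G-cx\|_\epsilon .$$

Fix any $\epsilon_0>0$, and take $K\ge4$ and $K\epsilon\le\epsilon_0$. Constants $C$ below may depend on $H$, $G$, and $\epsilon_0$, but not on $K$, $\epsilon$, or the cutoff $Z$ introduced later. The probability that $|x|<\epsilon$ lies between $\epsilon/C$ and $C\epsilon$. Since $\mathbb E[G^2/x^2]$ is finite,

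$$\mathbb E\big[G^2\;\big|\;|x|<\epsilon\big]\le C\epsilon,\qquad\delta(\epsilon)\le C\sqrt\epsilon. \tag{14}$$

Let $h_0=G-c_0x$ attain the minimum $\delta(\epsilon)$. Take $\psi=\chi(x/\epsilon)$, where $\chi\ge0$ is a fixed smooth bump supported in $(-1,1)$, and set

$$h=h_0+x\,\mathbb E[h_0\psi']/\mathbb E\psi .$$

We have $|\mathbb E[h_0\psi']|\le C\delta(\epsilon)$ and $\mathbb E\psi\ge\epsilon/C$, so $\|h\|_\epsilon\le C\delta(\epsilon)$. Because $\phi*\psi=\xi(\phi)\psi-\psi'\,\mathbb E\phi$, Eq. (13) gives

$$\big|\mathbb E[h\,(\psi*\phi)]\big|=\big|\mathbb E[h_0\psi\,\xi(\phi)]\big|\le C\epsilon\,\delta(\epsilon)\,(\mathbb E\phi^2)^{1/2}. \tag{15}$$

The last step is Hölder's inequality: given $x$, the variable $\xi(\phi)$ is Gaussian, with mean $(x-H)\mathbb E\phi$ and variance at most $\mathbb E\phi^2$. The map $\phi\mapsto\psi*\phi$ is the adjoint of $D_\psi$. Equation (15) therefore says that $h$ has a weak derivative $D_\psi h$ whose rms value is at most $C\epsilon\,\delta(\epsilon)$.

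Let $z=\xi(\psi)/(\mathbb E\psi^2)^{1/2}$, and write $x=y+vz$ with $y$ independent of $z$. The coefficient $v=\mathbb E\psi/(\mathbb E\psi^2)^{1/2}$ lies between $\sqrt\epsilon/C$ and $C\sqrt\epsilon$. Fixing all Gaussian coordinates orthogonal to $z$ defines a line, which we parametrize by $x$. On almost every line $h$ is absolutely continuous, with derivative $h'=D_\psi h/\mathbb E\psi$. Its rms value is at most $C\delta(\epsilon)$, so

$$\|h'\|_{K\epsilon}\le C\delta(\epsilon)/\sqrt{K\epsilon}. \tag{16}$$

Choose $Z\ge1$, and consider first the lines with $|y|\le Zv+K\epsilon$. On each, the density of $x$ is proportional to $e^{-(x-y)^2/2v^2}$. It varies over $|x|<K\epsilon$ by at most a factor $\Lambda=\exp(CK^2Z\sqrt\epsilon)$. Throughout this interval,

$$|h(x)|\le\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}|h|\,dx'+\int_{-K\epsilon}^{K\epsilon}|h'|\,dx'.$$

Replacing uniform averages by conditional averages on the line costs a factor $\Lambda$. Also, the weight of such a line given $|x|<K\epsilon$ is at most $C\Lambda$ times its weight given $|x|<\epsilon$. These lines therefore contribute to $\|h\|_{K\epsilon}$ at most

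$$C\Lambda^2\big(\|h\|_\epsilon+K\epsilon\|h'\|_{K\epsilon}\big)\le C\Lambda^2\delta(\epsilon).$$

On the remaining lines, $|x|<K\epsilon$ implies $|z|>Z$. Given $x$, the variable $z$ is Gaussian with bounded mean and variance at most one, so this event has conditional probability at most $Ce^{-Z^2/4}$. Write $h=G-c_1x$. Then $|c_1|\epsilon\le C(\|G\|_\epsilon+\|h\|_\epsilon)\le C$, so the rms value of $h$ given $|x|<K\epsilon$ is at most $CK$. By Hölder's inequality these lines contribute at most $CKe^{-Z^2/24}$. Adding the two parts,

$$\delta(K\epsilon)\le Ce^{CK^2Z\sqrt\epsilon}\,\delta(\epsilon)+CKe^{-Z^2/24}. \tag{17}$$

Fix this constant $C\ge1$, and choose $K=4C^2$. Apply Eq. (17) $n$ times, starting at $\epsilon=\epsilon_0K^{-n}$ and using $Z=n^{2/3}$ throughout. The sum of $\sqrt\epsilon$ over the steps is bounded. With Eq. (14) we obtain

$$\delta(\epsilon_0)\le e^{O(n^{2/3})}\left[2^{-n}+nC^ne^{-n^{4/3}/24}\right]\longrightarrow0 .$$

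Since $\epsilon_0$ was arbitrary, $G=cx$.

Equation (11), with $\phi=1$ and with $\phi=(H+x)/2$, now gives $\langle MF\rangle/N\to cH$ and $\langle UF\rangle/N\to cW$. By the Schwarz inequality, the second limit implies $\lim\langle F^2\rangle/N\ge c^2W$. Equation (12) gives $\lim\mathcal D(F)/N\ge c^2WR_*$. Therefore

$$\lim\hat\Phi(p)\le2cH-c^2W(p+R_*)\le\frac{H^2}{W(p+R_*)}.$$

This matches Eq. (10), whichever subsequence was chosen. Each $\Phi$ is nonincreasing and lies between 0 and 1, so convergence of the Laplace transforms implies convergence at every $t>0$. This proves Eq. (5).

We can compare this result with experiment without adjusting any parameter. The 28 largest couplings tabulated in Ref. 1 give

$$\sigma^2=\left[2(95.9)^2+4(56.9)^2+8(28.4)^2+2(19.2)^2+8(18.6)^2+4(15.6)^2\right]{\rm G}^2,$$

or $\sigma=206$ G. A Gaussian with this standard deviation has a FWHM of 484 G. Equation (5) gives instead a Lorentzian of FWHM 291 G, independent of temperature. Three of the four measured widths in Table I are within 9% of this value, and the fourth is 19% below it. Equation (5) also accounts for the initial faster relaxation and the exponential tail. A Lorentzian peak therefore need not signal the 250 ps lifetime that Friedman *et al.* considered and found unlikely.

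**Table I.** Widths $\Delta$ and peak-to-background ratios $q$ from the Lorentzian fits of Ref. 2. The ratios are calculated from the barrier reductions reported there. The last column is the limit on the rms local field from Eq. (18).

| $T$ (K) | $\Delta$ (Oe) | $q$ | limit (G) |
|---|---|---|---|
| 2.5 | 267 | 4.2 | 228 |
| 2.6 | 236 | 6.2 | 186 |
| 2.7 | 270 | 6.4 | 212 |
| 2.8 | 271 | 6.9 | 210 |

The comparison with the photon line requires only Eq. (4), and so applies to the actual lattice with any $\Gamma$. We can also include static hyperfine fields $\eta_i$, with mean square $\sigma_h^2$. In the lower bound, $|H|$ is replaced by $|H|+\max_i|\eta_i|$. In the upper bound, adding $\sum_i\eta_is_i$ to $U$ replaces $H^2$ by the site average of $(H+\eta_i)^2$.

Suppose that $R(H)=R_\infty+R_0/(1+4H^2/\Delta^2)$, with $q=1+R_0/R_\infty>2$. At large $H$, the two bounds require $\lambda_0=R_\infty$ and $A\le R_0\Delta^2/4$. At $H=0$, the upper bound gives $R_0\le R_\infty+A/(\sigma_h^2+\sigma^2/2)$. Hence

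$$\sigma^2+2\sigma_h^2\le\frac{\Delta^2}{2}\,\frac{q-1}{q-2}. \tag{18}$$

Without a background, no lattice can give a Lorentzian narrower than $\sqrt2\,\sigma$, the width found in Eq. (5).

All four fits limit the rms local field to less than 230 G. A Gaussian photon line [13] with a FWHM of 5.5 GHz corresponds to 834 G rms. Shifts by these fields thus supply less than 8% of its variance, even after collective narrowing is allowed for. If the rest comes from independent variations in $\alpha$, their rms size is about 1%, as found in single crystals [5]. This last estimate neglects resonant transfer of the excitation between clusters.

The application to Mn₁₂-acetate has several limitations. Equation (5) is proved for large coordination number, and we have not proved it for the three-dimensional dipolar lattice. In using Eq. (18), we identify the measured tail with the slowest mode, and take the Lorentzian fit to hold beyond the measured range of 500 Oe. Thermal correlations are neglected, although $g\mu_BS\sigma/k_BT\approx0.1$. The limit at 2.6 K falls 10% below the calculated $\sigma$, which indicates errors of at least this size. Finally, rapidly fluctuating hyperfine fields would modify Eq. (2), and we do not explain why they leave no visible trace.

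The mechanism can be tested through the amplitude of the tail. According to Eq. (5), the tail carries a fraction $H^2/(H^2+\Delta^2/4)$ of the relaxation, with the same $\Delta$ that describes its rate. This fraction should reach one half at the half-maximum point of the peak. For pure lifetime broadening it would equal one at every field.

In conclusion, we have derived the collective narrowing that Parks *et al.* inferred. For a sharp resonance and many neighbors, it turns a Gaussian field distribution into a Lorentzian peak 0.60 times as wide. On any lattice, a Lorentzian peak limits the local fields through Eq. (18), and in Mn₁₂-acetate this limit is far too small to account for the photon linewidth.

&nbsp;

[1] B. Parks, J. Loomis, E. Rumberger, D. N. Hendrickson, and G. Christou, Phys. Rev. B **64**, 184426 (2001).

[2] J. R. Friedman, M. P. Sarachik, and R. Ziolo, Phys. Rev. B **58**, R14729 (1998); cond-mat/9807411.

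[3] K. Park, M. A. Novotny, N. S. Dalal, S. Hill, and P. A. Rikvold, Phys. Rev. B **65**, 014426 (2001); cond-mat/0204481.

[4] A. Cornia, R. Sessoli, L. Sorace, D. Gatteschi, A. L. Barra, and C. Daiguebonne, Phys. Rev. Lett. **89**, 257201 (2002).

[5] S. Vongtragool, A. Mukhin, B. Gorshunov, and M. Dressel, cond-mat/0307164.

[6] N. V. Prokof'ev and P. C. E. Stamp, Phys. Rev. Lett. **80**, 5794 (1998).

[7] D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B **56**, 11102 (1997).

[8] M. N. Leuenberger and D. Loss, Phys. Rev. B **61**, 1286 (2000).

[9] J. F. Fernández and J. J. Alonso, cond-mat/0508547.

[10] D. A. Garanin, arXiv:1110.2936.

[11] H. B. G. Casimir and F. K. du Pré, Physica **5**, 507 (1938); J. H. Van Vleck, Phys. Rev. **57**, 426 (1940); A. G. Redfield, Phys. Rev. **98**, 1787 (1955).

[12] C. Jones and L. Pesenti, arXiv:2404.07881; M. Bayati, M. Lelarge, and A. Montanari, arXiv:1207.7321.

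[13] A. Mukhin, B. Gorshunov, M. Dressel, C. Sangregorio, and D. Gatteschi, Phys. Rev. B **63**, 214411 (2001).
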